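\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Complements of analytic sets in a Stein space with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed analytic set, without isolated points, in a locally
irreducible Stein space of pure dimension $n \ge 2$. We show that the complement
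of $A$ is a union of $n-1$ Stein open sets, and hence is $(n-1)$-complete. The
singularities need not be isolated. We also answer a question of Col\c{t}oiu,
on limits of divisors with Stein complement, in the case of Mori dream spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

The complement of a hypersurface in a Stein manifold is Stein. Simha showed that
the same is true for a curve in a normal Stein surface \cite{Simha}. In dimension
three, Col\c{t}oiu and Diederich found a normal Stein space with one singular
point for which it fails \cite{CD97}. In this paper we determine what becomes of
Simha's theorem on an arbitrary Stein space.

The appropriate language is that of Andreotti and Grauert \cite{AG}. Our complex
spaces are reduced and second countable. A real function on a complex space is
$q$-convex if, in local embeddings, it is the restriction of a smooth function
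whose Levi form has at most $q-1$ nonpositive eigenvalues. The space is
$q$-complete if it has a $q$-convex exhaustion function. In that case the
cohomology of any coherent sheaf vanishes in degrees $\ge q$. The $1$-complete
spaces are the Stein spaces.

Let $X$ be a Stein space of pure dimension $n$ and let $A \subset X$ be a closed
analytic set. By Ohsawa's theorem \cite{Ohsawa}, the complement $X - A$ is always
$n$-complete. The question is when it is $(n-1)$-complete.

An isolated point of $A$ is an obstruction, as one sees from $\C^n - \{0\}$. It
is not the only one. Let $X \subset \C^{2n}$ be the union of two $n$-planes
meeting at the origin, and let $A$ be a line through the origin in the first
plane. Then $A$ has no isolated points, but $\C^n - \{0\}$ is a connected
component of $X - A$. So each branch of $X$ has to be examined separately.

We say that $(X,A)$ is {\em admissible} if, for each $x \in A$ and each
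irreducible component $T$ of the germ $(X,x)$, the point $x$ is not isolated in
$T \cap A$. Equivalently, if $\nu : \widehat X \rightarrow X$ is the
normalization then $\nu^{-1}(A)$ has no isolated points. For locally irreducible
$X$, this just says that $A$ has no isolated points.

\begin{theorem} \label{main}
Let $X$ be a Stein space of pure dimension $n \ge 2$ and let $A \subset X$ be a
closed analytic set. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(X,A)$ is admissible.
\item[(b)] There are $f_1, \ldots, f_{n-2} \in \cO(X)$, vanishing on $A$, so that
$\{f_1 = \ldots = f_{n-2} = 0\} - A$ is Stein.
\item[(c)] $X - A$ is a union of $n-1$ Stein open sets.
\item[(d)] $X - A$ is $(n-1)$-complete.
\item[(e)] $\HH^{n-1}(X - A; \cF) = 0$ for every coherent sheaf $\cF$ on $X$.
\end{enumerate}
\end{theorem}

The empty set counts as Stein. The number $n-1$ cannot be lowered in general,
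since the complement of a line in $\C^n$ has $\HH^{n-2}(\cO) \neq 0$.

The main step is that (a) implies (b). We cut $X$ by a generic function that
vanishes on $A$. When the singular set of $X$ has positive dimension, the
resulting hypersurface need not be normal, and we do not try to keep it locally
irreducible. We show instead that it stays admissible. After $n-2$ cuts we reach
a surface, where Simha's theorem applies.

Our second result concerns complements in projective manifolds. Suppose that a
divisor $A$ in a projective manifold $M$ is the Hausdorff limit of divisors whose
complements are Stein. Col\c{t}oiu asked whether $M - A$ must be Stein
\cite[Section 6]{Coltoiu}. We do not settle this in general. We prove the
following case, in which no bound is assumed on the degrees of the divisors.

\begin{theorem} \label{limit}
Let $M$ be a connected projective manifold with $\HH^1(M;\cO) = 0$. Let
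$A \subset M$ be a divisor which is the Hausdorff limit of divisors $A_j$ with
$M - A_j$ Stein. If the algebra of regular functions on $M - A$ is finitely
generated, then $M - A$ is Stein. In particular, Col\c{t}oiu's question has a
positive answer when $M$ is a Mori dream space.
\end{theorem}

The closest earlier work that we know is by Col\c{t}oiu and Diederich
\cite{CD95}, who proved the $(n-1)$-completeness of $X - A$ when $X$ is locally
irreducible with isolated singularities and $A$ has no isolated points. Theorem
\ref{main} removes both restrictions on $X$. The equivalence of (a) and (e) is the
analytic counterpart of the Hartshorne-Lichtenbaum vanishing theorem
\cite{Hartshorne68}. The implication from (c) to (d) is known, see
\cite{Peternell}, and we include the short argument.

In Section \ref{section2} we choose a generic hypersurface on the normalized
blow-up of $X$ along $A$. In Section \ref{section3} we prove that it inherits
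admissibility. Theorem \ref{main} is proved in Section \ref{section4}, where we
also compute $\HH^{n-1}(X-A;\cF)$ for normal $X$ and arbitrary $A$. Theorem
\ref{limit} is proved in Section \ref{section5}, which is independent of the
others.

\section{Generic hypersurfaces} \label{section2}

In this section we blow up $A$ and pick a function whose strict transform is in
general position with respect to the fibers of the blow-up.

Let $X$ be a Stein space of pure dimension $n \ge 3$. Let $\cI \subset \cO_X$ be
a coherent ideal sheaf whose zero set $A$ is nowhere dense. We do not assume that
$\cI$ is radical. Put $\cV = \cI(X)$, a Fr\'echet space.

Let $p : Y \rightarrow X$ be the normalization of the blow-up of $\cI$. Then
$L = \cI \cO_Y$ is a line bundle. The set $E = p^{-1}(A)$ is the support of a
Cartier divisor, so its irreducible components have dimension $n-1$. Each
$f \in \cV$ gives a section $s_f$ of $L$. Let $H_f \subset Y$ be its zero set.

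By Cartan's Theorem A, each $x \in X$ has a neighborhood $U$ on which $\cI$ is
generated by some $g_0, \ldots, g_r \in \cV$. The sections $s_{g_i}$ generate $L$
over $p^{-1}(U)$ and define a finite map
\begin{equation} \label{finite}
p^{-1}(U) \longrightarrow U \times \PP^r,
\end{equation}
under which $\cO(1)$ pulls back to $L$. In particular, the fibers of $p$ are
projective and $L$ is ample on them. Since $X$ is Stein, an irreducible component
of $E$ is compact if and only if it lies in a fiber.

A property of $f \in \cV$ will be called {\em generic} if it holds on a countable
intersection of dense open sets. By Baire's theorem, countably many generic
properties can be imposed at once.

\begin{lemma} \label{sard}
Let $J$ be a holomorphic vector bundle on a complex manifold $N$. Suppose that a
continuous linear map from $\cV$ to the holomorphic sections of $J$ has an image
that generates $J$. Then for generic $f$, the image of $f$ is transverse to the
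zero section.
\end{lemma}
\begin{proof}
Let $K \subset N$ be compact. By the Cauchy estimates, transversality at the
points of $K$ is an open condition on $f$. Choose a finite dimensional subspace
$V \subset \cV$ that generates $J$ on a neighborhood $N'$ of $K$. Given $f$, the
evaluation map $(f + V) \times N' \rightarrow J$ is a submersion. By Sard's
theorem, almost every element of $f + V$ gives a transverse section on $N'$.
Hence the condition is dense. Now exhaust $N$ by a sequence of compact sets.
\end{proof}

Taking $N$ to be a point, we see that a generic $H_f$ misses any given countable
subset of $Y$.

\begin{proposition} \label{generic}
For generic $f \in \cV$, the set $H = H_f$ has the following properties.
\begin{enumerate}
\item It is empty or of pure dimension $n-1$, and it contains no irreducible
component of $E$.
\item For any open set $W \subset Y$, the irreducible components of $H \cap W$
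are pairwise disjoint.
\item If $G$ is a noncompact irreducible component of $E$, then no irreducible
component of $H \cap G$ lies in a fiber of $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), we require $H$ to miss one chosen point in each irreducible component of
$Y$ and of $E$.

For (2), let $\rho : N \rightarrow Y$ be a resolution of singularities. Applying
Lemma \ref{sard} to $\rho^* L$, we can assume that $\rho^{-1}(H)$ is smooth. As
$\rho$ is proper, each connected component of $\rho^{-1}(H \cap W)$ maps onto a
closed irreducible analytic subset of $W$. These images form a locally finite
cover of $H \cap W$. They are pairwise disjoint, because $Y$ is normal and so the
fibers of $\rho$ are connected. Hence they are the irreducible components of
$H \cap W$.

For (3), it is enough to treat one $G$. Call an irreducible analytic set
$C \subset G$ {\em vertical} if it has dimension $n-2$ and lies in a fiber of
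$p$. By (1), the components of $H \cap G$ have dimension $n-2$. So we must show
that a generic $H$ contains no vertical set. Let $k$ be the maximal rank of $p$ on
the connected manifold $G_{reg}$, computed in local embeddings of $X$. As $G$ does
not lie in a fiber, we have $k \ge 1$.

Suppose that $k \ge 2$. If $C$ is vertical then $p$ has rank at most one at the
points of $C \cap G_{reg}$. Thus all of the vertical sets lie in the union of
$G_{sing}$ and a proper analytic subset of $G_{reg}$. This union is covered by
countably many connected submanifolds of dimension at most $n-2$, so there are
only countably many vertical sets. A generic $H$ misses a chosen point of each.

Suppose that $k = 1$. Let $G' \subset G_{reg}$ be the connected open set on which
$p$ has rank one. There the fibers of $p$ form a foliation with leaves of
dimension $n-2$. Let $J$ be the bundle on $G'$ of $1$-jets, along the leaves, of
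sections of $L$. It has rank $n-1$. On a leaf, the map to $\PP^r$ from
(\ref{finite}) has finite fibers, so it is an immersion at some point. At such a
point $\cV$ generates $J$. Hence $\cV$ generates $J$ on the complement $G''$ of a
proper analytic subset of $G'$.

As in the previous case, only countably many vertical sets lie in $G - G''$, and a
generic $H$ contains none of them. By Lemma \ref{sard}, for generic $f$ the
leafwise jet of $s_f$ has isolated zeros on $G''$. If $H$ contained a vertical set
$C$ that meets $G''$, then this jet would vanish on $C \cap G''$. That is
impossible, as $\dim C = n-2 \ge 1$.
\end{proof}

\section{Preservation of admissibility} \label{section3}

In this section we show that a generic cut of an admissible pair is admissible.
We need two connectedness theorems.
\begin{itemize}
\item On an irreducible projective variety of dimension at least two, the zero set
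of a section of an ample line bundle is connected. This follows from
\cite[Corollary III.7.9]{Hartshorne77}, applied to the normalization.
\item If $R$ is a complete Noetherian local domain of dimension at least three and
$t$ is in its maximal ideal, then the punctured spectrum of $R/tR$ is connected
\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}.
\end{itemize}
We keep the notation of Section \ref{section2}, including the assumption that
$n \ge 3$.

\begin{lemma} \label{connect}
Suppose that $(X,A)$ is admissible. Let $E'$ be a nonempty finite union of compact
irreducible components of $E$. Let $E''$ be the union of the other irreducible
components. Then $E' \cap E''$ contains a curve.
\end{lemma}
\begin{proof}
The set $E' \cap E''$ is projective, so it suffices to show that it is nonempty
and has no isolated points.

The map $p$ factors through a proper modification
$\widehat p : Y \rightarrow \widehat X$. Its fibers are connected, since
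$\widehat X$ is normal. Also $E = \widehat p^{-1}(\nu^{-1}(A))$. If $E'$ and $E''$
were disjoint, then $\widehat p(E')$ and $\widehat p(E'')$ would be disjoint
closed sets with union $\nu^{-1}(A)$. The first of them is finite and nonempty. So
$\nu^{-1}(A)$ would have an isolated point, contrary to assumption.

Next, suppose that $y$ is an isolated point of $E' \cap E''$. Let $R$ be the
completion of the normal analytic local ring $\cO_{Y,y}$. It is a domain of
dimension $n$. Let $t$ generate $\cI \cO_{Y,y}$. Let $I', I'' \subset R$ be
generated by the ideals of the germs of $E'$ and $E''$. Then $V(t)$ is the union
of $V(I')$ and $V(I'')$. Both have dimension $n-1$, and they meet only at the
closed point. This disconnects the punctured spectrum of $R/tR$, which is a
contradiction.
\end{proof}

\begin{proposition} \label{cut}
Suppose that $(X,A)$ is admissible. Let $f$ be as in Proposition \ref{generic} and
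put $X' = p(H_f)$. Then $X'$ is a closed analytic subset of $X$ that is empty or
of pure dimension $n-1$. We have
\begin{equation} \label{residual}
X' - A = \{f = 0\} - A,
\end{equation}
the set $A \cap X'$ is nowhere dense in $X'$, and $(X', A \cap X')$ is admissible.
\end{proposition}
\begin{proof}
Write $H = H_f$. The map $p$ is proper, and over $X - A$ it is the normalization.
Together with Proposition \ref{generic}(1), this gives all of the claims except
the last.

Suppose that $(X', A \cap X')$ is not admissible. Then there are a point
$x \in A$, a neighborhood $U$ of $x$ and an irreducible component $T$ of
$X' \cap U$ with $T \cap A = \{x\}$. Choose an irreducible component
$\widetilde T$ of $H \cap p^{-1}(U)$ that maps onto $T$, and put
\begin{equation} \label{C}
C = \widetilde T \cap E = \widetilde T \cap p^{-1}(x).
\end{equation}
This is nonempty and compact. By Proposition \ref{generic}(2), the set
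$\widetilde T$ is open in $H$. Hence $C$ is both open and closed in $H \cap E$.

Let $G$ be an irreducible component of $E$ that meets $C$. Then $C$ contains a
connected component of $H \cap G$, and so an irreducible component of $H \cap G$.
By Proposition \ref{generic}(3), $G$ is compact. Thus $G$ is an irreducible
projective subvariety of $p^{-1}(x)$, of dimension $n-1 \ge 2$, on which $L$ is
ample. It follows that $H \cap G$ is connected, so $H \cap G \subset C$.

Let $E'$ be the union of the finitely many components of $E$ that meet $C$. Let
$E''$ be the union of the others. We have shown that the components of $E'$ are
compact and that $H \cap E' = C$. As $E''$ does not meet $C$, we obtain
\begin{equation} \label{empty}
H \cap E' \cap E'' = \emptyset.
\end{equation}
By Lemma \ref{connect}, there is a compact curve in $E' \cap E''$. The bundle $L$
is ample on it, so $s_f$ vanishes at one of its points. This contradicts
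(\ref{empty}).
\end{proof}

\section{Stein covers and top cohomology} \label{section4}

In this section we prove Theorem \ref{main}. Besides Cartan's theorems and the
Andreotti-Grauert vanishing theorem, we use the following results.
\begin{itemize}
\item In a normal Stein surface, the complement of a closed analytic set of pure
dimension one is Stein \cite{Simha}.
\item A complex space is Stein if and only if its normalization is Stein
\cite{Narasimhan}.
\item A closed Stein subspace of a complex space has a Stein open neighborhood
\cite{Siu}.
\end{itemize}

\begin{proposition} \label{functions}
Let $X$ be a Stein space of pure dimension $n \ge 2$. Let $\cI$ be a coherent
ideal sheaf with zero set $A$, where $(X,A)$ is admissible. Then there are
$f_1, \ldots, f_{n-2} \in \cI(X)$ so that $\{f_1 = \ldots = f_{n-2} = 0\} - A$ is
Stein.
\end{proposition}
\begin{proof}
If $X' \subset X$ is a closed analytic set, then by Cartan's Theorem B every
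section of $\cI \cO_{X'}$ lifts to a section of $\cI$. We first apply this to the
union of the irreducible components of $X$ that do not lie in $A$. Passing to this
union preserves admissibility and does not change $X - A$. So we can assume that
$A$ is nowhere dense.

We use induction on $n$. If $n = 2$ then $\nu^{-1}(A)$ is nowhere dense and has no
isolated points, so it is empty or of pure dimension one. By Simha's theorem,
$\widehat X - \nu^{-1}(A)$ is Stein. This is the normalization of $X - A$, so
$X - A$ is Stein.

If $n \ge 3$, take $f_1 = f$ and $X'$ from Proposition \ref{cut}. If $X'$ is empty,
take the other functions to be zero. Otherwise apply the induction hypothesis to
$X'$ and $\cI \cO_{X'}$, and lift the resulting $n-3$ sections to
$f_2, \ldots, f_{n-2} \in \cI(X)$. The conclusion follows from (\ref{residual}).
\end{proof}

\begin{lemma} \label{minimum}
A complex space $Z$ that is a union of $q$ Stein open sets is $q$-complete.
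\end{lemma}
\begin{proof}
Write $Z = \bigcup_{i=1}^q U_i$. Let $\phi_i$ be a smooth strictly
plurisubharmonic exhaustion function on $U_i$. Extend it by $+\infty$ to a
continuous map $Z \rightarrow (-\infty, \infty]$. Choose a smooth nonnegative
function $\theta$ with support in $[-1,1]$ and integral one. Put
\begin{equation} \label{regmin}
m(t_1, \ldots, t_q) = \int_{\R^q} \min_i (t_i + s_i) \prod_{i=1}^q \theta(s_i) \, ds
\end{equation}
and $\Phi = m(\phi_1, \ldots, \phi_q)$. As $\Phi \ge \min_i \phi_i - 1$, it is an
exhaustion function.

The function $m$ is smooth and nondecreasing in each variable. It is locally
independent of any $t_i$ that exceeds $\min_j t_j + 2$, and it satisfies
\begin{equation} \label{translate}
m(t_1 + c, \ldots, t_q + c) = m(t_1, \ldots, t_q) + c.
\end{equation}
Near $z \in Z$, only the indices $i$ with $z \in U_i$ contribute to $\Phi$. Extend
these $\phi_i$ to strictly plurisubharmonic functions in a local embedding, and
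extend $\Phi$ by the same formula. The tangent vectors on which the forms
$\partial \phi_i$ all agree form a subspace of codimension at most $q-1$. By
(\ref{translate}), on this subspace the second derivatives of $m$ do not
contribute to the Levi form of $\Phi$. What remains is a convex combination of the
Levi forms of the $\phi_i$, which is positive definite.
\end{proof}

Proposition \ref{functions} shows that (a) implies (b). Given (b), the closed
Stein subspace $\{f_1 = \ldots = f_{n-2} = 0\} - A$ of $X - A$ has a Stein
neighborhood $U_0$ in $X - A$. The sets $U_i = \{f_i \neq 0\}$ are Stein and lie
in $X - A$. Then $U_0, \ldots, U_{n-2}$ cover $X - A$, which gives (c). Lemma
\ref{minimum} shows that (c) implies (d), and (d) implies (e) by \cite{AG}.

To close the circle, we compute the top cohomology without assuming admissibility.

\begin{proposition} \label{top}
Let $X$ be a normal Stein space of pure dimension $n \ge 2$. Let $A \subset X$ be a
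closed analytic set and let $P$ be its set of isolated points. For any coherent
sheaf $\cF$ on $X$,
\begin{equation} \label{topformula}
\HH^{n-1}(X - A; \cF) \cong \prod_{x \in P} \HH^n_{\{x\}}(X; \cF).
\end{equation}
\end{proposition}
\begin{proof}
The set $A - P$ is closed, analytic and has no isolated points. Since (a) implies
(d), the space $W = X - (A - P)$ is $(n-1)$-complete. Hence the outer terms vanish
in the exact sequence
\begin{equation}
\HH^{n-1}(W; \cF) \rightarrow \HH^{n-1}(W - P; \cF) \rightarrow
\HH^n_P(W; \cF) \rightarrow \HH^n(W; \cF).
\end{equation}
As $W - P = X - A$ and $P$ is discrete, the proposition follows by excision.
\end{proof}

Now assume (e) and take $\cF = \nu_* \cO_{\widehat X}$. As $\nu$ is finite, we get
$\HH^{n-1}(\widehat X - \nu^{-1}(A); \cO) = 0$. By Proposition \ref{top}, to deduce
(a) it is enough to know that $\HH^n_{\{y\}}(\widehat X; \cO) \neq 0$ for every
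$y \in \widehat X$. Choose a finite branched covering $\pi$ from a neighborhood of
$y$ onto a ball $B \subset \C^n$, with $\pi^{-1}(0) = \{y\}$. The trace makes
$\cO_B$ a direct summand of $\pi_* \cO$. So $\HH^n_{\{y\}}(\widehat X; \cO)$ has
the nonzero group $\HH^n_{\{0\}}(B; \cO) \cong \HH^{n-1}(B - \{0\}; \cO)$ as a
direct summand. This completes the proof of Theorem \ref{main}.

\begin{remark}
A covering space of a Stein space is Stein \cite{Stein}. Hence if $(X,A)$ is
admissible, then (c) and (d) also hold for every covering space of $X - A$.
\end{remark}

\section{Limits of divisors} \label{section5}

In this section we prove Theorem \ref{limit}. The point is that the divisors $A_j$
eventually leave every subset of $M - A$ on which the regular functions are
bounded, although such a subset need not be relatively compact.

Put $U = M - A$ and $n = \dim M$. Let $g = (g_1, \ldots, g_r)$ be generators of the
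algebra of regular functions on $U$. By resolution of singularities, there is a
projective manifold $M'$, with a birational morphism to $M$ that is an isomorphism
over $U$, such that $[1 : g_1 : \ldots : g_r]$ extends to a morphism
$M' \rightarrow \PP^r$. The set $D = M' - U$ is a divisor. Let $D_1, \ldots, D_l$ be
its irreducible components. Let $W \subset M'$ be the preimage of $\C^r$. Then
$U \subset W$, and $g : W \rightarrow \C^r$ is proper.

Let $B_j$ be the closure of $A_j \cap U$ in $M'$, viewed as a reduced divisor. Since
$A_j \rightarrow A$, any neighborhood of $D$ contains $B_j$ for large $j$.

\begin{lemma} \label{leave}
Any compact subset of $W$ is disjoint from $B_j$ for large $j$.
\end{lemma}
\begin{proof}
By triangulating $(M', D)$, we find arbitrarily small open neighborhoods $N$ of $D$
for which the inclusion $D \subset N$ is a homotopy equivalence. For such an $N$,
the group $\HH_{2n-2}(N; \Z)$ is free on the classes $[D_i]$. So for large $j$,
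\begin{equation} \label{class}
[B_j] = \sum_{i=1}^l b_{ij} [D_i] \quad \text{in } \HH_{2n-2}(N; \Z).
\end{equation}
The integers $b_{ij}$ are unchanged if $N$ is replaced by a smaller such
neighborhood that still contains $B_j$. If $\Delta \subset M'$ is a closed
holomorphic disk whose boundary misses $\overline N$, then (\ref{class}) gives
\begin{equation} \label{disk}
\Delta \cdot B_j = \sum_{i=1}^l b_{ij} \, \Delta \cdot D_i.
\end{equation}
The left-hand side is nonnegative, and it is positive if $\Delta$ meets $B_j$.
Taking a small disk that crosses $D$ once, transversally at a point of $D_i$, we
see that $b_{ij} \ge 0$ for large $j$.

We have $\HH^1(M'; \cO) = \HH^1(M; \cO) = 0$, so a divisor on $M'$ with zero
integral class is principal. Thus $B_j - \sum_i b_{ij} D_i$ is the divisor of a
rational function $h_j$. It is regular on $U$, so it is a polynomial in $g$ and
has no poles in $W$. It follows that, for large $j$, we have $b_{ij} = 0$ whenever
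$D_i$ meets $W$.

Now let $w \in W \cap D$. In a coordinate ball around $w$ contained in $W$, take a
small linear disk through $w$ whose boundary misses $D$. Its small translates cover
a neighborhood of $w$, and we can choose $N$ so that all of their boundaries miss
$\overline N$. For large $j$, the right-hand side of (\ref{disk}) vanishes for all
of these disks. Hence $B_j$ misses this neighborhood of $w$. Each point of $U$ also
has a neighborhood that misses $B_j$ for large $j$. The lemma follows by
compactness.
\end{proof}

For $c > 0$, put $U_c = \{x \in U : |g(x)|^2 < c\}$. It is relatively compact in
$W$. By Lemma \ref{leave}, it lies in $U - A_j$ for large $j$. The latter is the
complement of a hypersurface in the Stein manifold $M - A_j$, so it is Stein.

A sublevel set of a continuous plurisubharmonic function on a Stein manifold is
Stein and Runge. Therefore $U_c$ is Stein, and it is Runge in $U_{c'}$ for
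$c < c'$. An increasing union of Stein manifolds, each Runge in the next, is Stein
\cite{Stein}. Hence $U = \bigcup_c U_c$ is Stein.

Finally, suppose that $M$ is a Mori dream space \cite{HuKeel}. Then
$\HH^1(M; \cO) = 0$ and the Cox ring of $M$ is finitely generated. The regular
functions on $U$ form the degree zero part of its localization at the section
defining $A$. This is the ring of invariants of a diagonalizable group acting on a
finitely generated algebra, so it is finitely generated. This completes the proof of
Theorem \ref{limit}.

\begin{remark}
Finite generation was used to find a single compactification $M'$ that detects the
boundedness of all of the functions $h_j$. Without it the argument does not apply,
and we leave Col\c{t}oiu's question open in that case.

It would also be of interest to extend Theorem \ref{main} from analytic sets to
closed sets that satisfy the local maximum principle for plurisubharmonic functions.
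Our proof relies on blowing up $A$, and gives no information about such sets.
\end{remark}

\end{document}
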